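\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ox}{\overline{x}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The lifting criterion for m-smooth morphisms via roots of the log point}
\author{Claude}
\date{Autonomous unpublished manuscript}

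\begin{abstract}
Hu and Schimpf characterized m-\'etale and m-smooth morphisms of fs log
schemes by a lifting property along exact thickenings. We give a short proof
of their theorem that needs neither log blow-ups nor an auxiliary chart of
the morphism. It rests on one observation: lifting along the $p$-th roots of
the standard log point forces surjectivity on characteristic groups. The
proof also shows that a morphism is m-\'etale (resp.\ m-smooth) exactly when
it is log \'etale (resp.\ log smooth) and surjective on characteristic groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
In \cite{HS}, Hu and Schimpf construct Grothendieck topologies on fs log
schemes in which log modifications are covers. The role of \'etale and smooth
maps is played there by \emph{m-\'etale} and \emph{m-smooth} morphisms. These
are defined by charts, and the first main theorem of \cite{HS} describes them
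intrinsically by an infinitesimal lifting property. This note gives a simpler
proof of that theorem, in a sharper form.

\subsection{The lifting criterion}
We recall the two notions to be compared. It is convenient to name the data
that occur in the first.

\begin{definition}\label{def:m}
Let $f\colon X\to Y$ be a morphism of fs log schemes. An \emph{m-chart} of $f$
consists of strict \'etale morphisms $U\to X$ and $V\to Y$, a morphism
$U\to V$ over $f$, charts $Q\to\Gamma(V,\cM_V)$ and $P\to\Gamma(U,\cM_U)$, and
a compatible homomorphism $Q\to P$ inducing $Q^\gp\cong P^\gp$. With
$V_P=V\times_{\bA_Q}\bA_P$, it yields a commutative square
\begin{equation}\label{eq:chart}
\begin{tikzcd}
U \arrow[r,"g"] \arrow[d,"e"'] & V_P \arrow[d,"e'"]\\
X \arrow[r,"f"] & Y.
\end{tikzcd}
\end{equation}
We call $f$ \emph{m-\'etale} (resp.\ \emph{m-smooth}) if the following holds.
For every $x\in X$, every strict \'etale neighborhood $V$ of $f(x)$ and every
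chart $Q$ of $V$, the pair $(V,Q)$ extends to an m-chart in which $U$ is a
neighborhood of $x$ and $g$ is strict \'etale (resp.\ strict smooth).
\end{definition}

\begin{definition}\label{def:formal}
A \emph{thickening} is a morphism $i\colon T'\to T$ of fs log schemes such
that $\underline{i}$ is a closed immersion with square-zero ideal, possibly
the zero ideal. It is \emph{exact} if $i^*\cM_T$ is the preimage of $\cM_{T'}$
under $(i^*\cM_T)^\gp\to\cM_{T'}^\gp$.

A \emph{lifting problem} for $f$ along $i$ is a pair
$(a\colon T'\to X,\ b\colon T\to Y)$ with $fa=bi$. A \emph{solution} is a
morphism $h\colon T\to X$ with $hi=a$ and $fh=b$. We call $f$ \emph{formally
m-\'etale} (resp.\ \emph{formally m-smooth}) if each lifting problem along an
exact thickening has, strict \'etale locally on $T$, exactly one (resp.\ at
least one) solution.
\end{definition}

\begin{theorema}[{\cite[Theorem A]{HS}}]\label{thm:A}
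The m-\'etale (resp.\ m-smooth) morphisms of fs log schemes are precisely the
formally m-\'etale (resp.\ formally m-smooth) morphisms that are locally of
finite presentation.
\end{theorema}

\subsection{A sharper statement}
Recall that $f$ is \emph{log \'etale} (resp.\ \emph{log smooth}) if it is
locally of finite presentation and has the above lifting property along
\emph{strict} thickenings \cite[\S3]{Kato}. Only one kind of non-strict
thickening has to be added to these.

For an algebraically closed field $k$, let $\pt_k$ be the standard log point,
that is, $\Spec k$ with log structure $k^\times\oplus\bN$. For a prime $p$,
which may equal the characteristic of $k$, let
\[
\rho_p\colon \pt_k\longrightarrow\pt_k
\]
be the identity on $\Spec k$ and $(u,n)\mapsto(u,pn)$ on log structures. This
is an exact thickening, because $pn\geq0$ implies $n\geq0$. We prove
Theorem~\ref{thm:A} as part of the following cycle of implications.

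\begin{theorema}\label{thm:B}
For a morphism $f\colon X\to Y$ of fs log schemes, these conditions are
equivalent:
\begin{enumerate}
\item\label{B1} $f$ is m-\'etale (resp.\ m-smooth).
\item\label{B2} $f$ is formally m-\'etale (resp.\ formally m-smooth) and
locally of finite presentation.
\item\label{B3} $f$ is log \'etale (resp.\ log smooth), and for all $k$ and
$p$ every lifting problem for $f$ along $\rho_p$ has a solution.
\item\label{B4} $f$ is log \'etale (resp.\ log smooth), and
$f^{-1}\oM_Y^\gp\to\oM_X^\gp$ is surjective.
\end{enumerate}
\end{theorema}

\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{thm:A} that we know is the original one
\cite[\S2]{HS}. In one direction, it factors $f$ locally through a log blow-up
and uses the universal property of log blow-ups. In the other, it first
constructs an injective chart $Q\to P'$ of $f$ that is exact at a given point.
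It then shows that $P'\cap Q^\gp$ defines an exact fs sub-log structure at
that point, and uses the lifting property to see that nothing was lost.

The present proof omits these constructions. Blow-ups are unnecessary because
$V_P$ is a subfunctor of $V$ with an evident description. The auxiliary chart,
and the finiteness and exactness theorems applied to it, are replaced by a
linear form modulo $p$ (Proposition~\ref{prop:roots}). The required chart is
then written down in one step.

Several ideas are retained from \cite{HS}. These are the use of a thickening
that changes only the log structure of a point, the use of exactness to show
that a fraction lies in $\cM_T$ (compare Lemma~\ref{lem:unique}(2) with
\cite[Proposition 2.3]{HS}), and the standard reduction to a strict morphism.
Building a chart from a group that surjects onto the characteristic group is
Kato's method \cite{Kato}, and probing a log scheme by standard log points is
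familiar from tropicalization. For log \'etale monomorphisms, charts with
$Q^\gp=P^\gp$ were obtained earlier by Binda, Park and \O stv\ae r
\cite[Lemma A.11.3]{BPO}. No result of \cite{HS} or \cite{BPO} is used below.

\subsection{Conventions}
Log structures live on the \'etale site, all charts are fs, and our notation
is that of \cite{Ogus}. Thus $\underline{X}$ is the scheme underlying $X$, and
$\oM_X=\cM_X/\mathcal{O}_X^\times$. The log scheme $\bA_P=\Spec(P\to\bZ[P])$
represents $T\mapsto\operatorname{Hom}(P,\Gamma(T,\cM_T))$, and charts
correspond to strict morphisms $T\to\bA_P$.

We quote two standard facts. The first is the usual way to spread out a chart
of a single log structure from a stalk.
\begin{itemize}
\item[(K)] \cite[Lemma 2.10]{Kato} Let $\ox$ be a geometric point of a fine
log scheme $X$. Let $\gamma\colon G\to\cM_{X,\ox}^\gp$ be a homomorphism from
a finitely generated abelian group such that $G\to\oM_{X,\ox}^\gp$ is
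surjective. Then $\gamma^{-1}(\cM_{X,\ox})\to\cM_{X,\ox}$ extends to a chart
on an \'etale neighborhood of $\ox$.
\item[(S)] \cite[02HM, 02H6]{Stacks} A morphism of schemes is \'etale (resp.\
smooth) if and only if it is locally of finite presentation and each lifting
problem along a first-order thickening $T'\subset T$ of affine schemes has
exactly one (resp.\ at least one) solution.
\end{itemize}
In (S) it suffices that solutions exist \'etale locally on $T$. They then form
a torsor under a quasi-coherent sheaf, and such a torsor is trivial on an
affine scheme.

\section{Roots of the standard log point}
This section contains the key step, the implication
\eqref{B3}$\Rightarrow$\eqref{B4}. It needs no finiteness assumption on $f$.

\begin{proposition}\label{prop:roots}
Let $f\colon X\to Y$ be a morphism of fs log schemes. If
$f^{-1}\oM_Y^\gp\to\oM_X^\gp$ is not surjective, then some lifting problem for
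$f$ along some $\rho_p$ has no solution.
\end{proposition}

\begin{proof}
Choose $\ox\colon\Spec k\to\underline{X}$, with $k$ algebraically closed, at
which surjectivity fails. Put $N=\oM_{X,\ox}$, and let $L\subsetneq N^\gp$ be
the image of $\oM_{Y,f(\ox)}^\gp$. As $N$ is sharp and fs, $N^\gp$ is a
lattice in which $N$ spans a strictly convex rational polyhedral cone. So some
linear form $v_0\colon N^\gp\to\bZ$ is positive on $N\setminus\{0\}$.

The nonzero finitely generated group $N^\gp/L$ surjects onto $\bZ/p$ for some
prime $p$. Lift the resulting map $N^\gp\to\bZ/p$ to a linear form
$v\colon N^\gp\to\bZ$. Then
\begin{equation}\label{eq:v}
v(L)\subset p\bZ\qquad\text{and}\qquad v(N)\not\subset p\bZ .
\end{equation}
Adding a large multiple of $pv_0$ to $v$ preserves \eqref{eq:v}. Since $N$ is
finitely generated, we may therefore assume that $v$ is positive on
$N\setminus\{0\}$.

Because $N^\gp$ is free, the log structure $\ox^*\cM_X$ splits as
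$k^\times\oplus N$. Its structure map sends $(u,n)$ to $u$ if $n=0$, and to
$0$ otherwise. By the positivity of $v$, the formula $(u,n)\mapsto(u,v(n))$
thus defines a morphism $a\colon\pt_k\to X$ over $\ox$.

A morphism out of $\pt_k$ factors through $\rho_p$ if and only if its map of
log structures takes values in $k^\times\oplus p\bN$. By \eqref{eq:v}, we have
$fa=b\rho_p$ for some $b\colon\pt_k\to Y$, whereas $a$ does not factor through
$\rho_p$. Hence $(a,b)$ has no solution.
\end{proof}

\section{M-charts}
We now show that surjectivity on characteristic groups provides m-charts, and
that an m-chart turns lifting problems for $f$ into lifting problems for
schemes.

We always identify $Q\subset P\subset Q^\gp$. Since $V\to\bA_Q$ is strict,
$V_P\to\bA_P$ is strict and
$\underline{V_P}=\underline{V}\times_{\Spec\bZ[Q]}\Spec\bZ[P]$. Consequently,
in any m-chart \eqref{eq:chart}, the morphism $g$ is strict and $e'$ is
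locally of finite presentation.

\subsection{Existence of m-charts}
\begin{lemma}\label{lem:exist}
Suppose that $f^{-1}\oM_Y^\gp\to\oM_X^\gp$ is surjective. Let $x\in X$, and
let $V$ be a strict \'etale neighborhood of $f(x)$ with a chart $Q$. Then
$(V,Q)$ extends to an m-chart in which $U$ is a neighborhood of $x$.
\end{lemma}

\begin{proof}
Choose a geometric point $\ox$ of $X\times_YV$ above $x$. The chart gives
$\gamma\colon Q^\gp\to\cM_{X,\ox}^\gp$, and the induced map
$\overline{\gamma}\colon Q^\gp\to\oM_{X,\ox}^\gp$ is surjective by hypothesis.
Put
\[
P=\gamma^{-1}(\cM_{X,\ox}),\qquad\text{so that}\quad Q\subset P\subset Q^\gp .
\]
This monoid is saturated because $\cM_{X,\ox}$ is. It is fine because it is
generated by the finitely generated group $\ker\overline{\gamma}$ and lifts of
generators of $\oM_{X,\ox}$. By (K), it is a chart on an \'etale neighborhood
$U\to X\times_YV$ of $\ox$. This chart is compatible with that of $V$ at
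$\ox$. As $Q$ is finitely generated, the two are compatible on $U$ after
shrinking $U$.
\end{proof}

\subsection{Lifting problems in an m-chart}
\begin{lemma}\label{lem:unique}
Let $i\colon T'\to T$ be an exact thickening.
\begin{enumerate}
\item A lifting problem along $i$ for a strict morphism has the same solutions
as the underlying lifting problem of schemes.
\item Every lifting problem along $i$ for $V_P\to V$ has exactly one solution.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $Z=\underline{Z}\times_{\underline{W}}W$ whenever $Z\to W$
is strict.

For (2), any morphism $b\colon T\to V$ induces
$\beta\colon Q^\gp\to\Gamma(T,\cM_T^\gp)$. A lift of $b$ to $V_P$ is an
extension of $Q\to\Gamma(T,\cM_T)$ to $P$, and the only candidate is
$\beta|_P$. So $V_P\to V$ is a monomorphism, and $b$ lifts if and only if
$\beta(P)$ consists of sections of $\cM_T$.

Now let $(a,b)$ be a lifting problem. Since $a$ lifts $bi$, the sections in
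$\beta(P)$ pull back into $\cM_{T'}$, and hence into $i^*\cM_T$ by exactness.
Membership in $\cM_T$ can be checked in the stalks of $\oM_T^\gp$, and
$\underline{i}$ is surjective, so these sections lie in $\cM_T$. Thus $b$ has
a unique lift $h$. Finally $hi=a$, since both lift $bi$.
\end{proof}

\begin{proposition}\label{prop:compare}
Consider an m-chart \eqref{eq:chart} and a lifting problem $(a,b)$ for $g$
along an exact thickening $i$. The solutions of the problem $(ea,e'b)$ for $f$
are in bijection with those of the problem $(\underline{a},\underline{b})$ for
$\underline{g}$.
\end{proposition}

\begin{proof}
The morphism $e$ is strict \'etale, and $e'$ is the composite of $V_P\to V$
and a strict \'etale morphism. By Lemma~\ref{lem:unique},
\begin{equation}\label{eq:unique}
\text{every lifting problem for $e$ or $e'$ along $i$ has exactly one solution.}
\end{equation}
So a solution of $(ea,e'b)$ has the form $eh$ for a unique $h\colon T\to U$
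with $hi=a$. Both $gh$ and $b$ then solve the problem $(ga,e'b)$ for $e'$,
whence $gh=b$. Thus $h\mapsto eh$ identifies the solutions of $(a,b)$ with
those of $(ea,e'b)$. It remains to apply Lemma~\ref{lem:unique}(1) to the
strict morphism $g$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B} and complements}
Theorem~\ref{thm:A} is the equivalence of \eqref{B1} and \eqref{B2}, so we
only have to close the cycle in Theorem~\ref{thm:B}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
\eqref{B1}$\Rightarrow$\eqref{B2}. Cover $X$ by m-charts in which
$\underline{g}$ is \'etale (resp.\ smooth). Each $fe=e'g$ is locally of finite
presentation, hence so is $f$.

Let $(a_0,b_0)$ be a lifting problem for $f$ along an exact thickening
$i\colon T'\to T$. The schemes $\underline{T}$ and $\underline{T'}$ have the
same \'etale site \cite[04DZ]{Stacks}. Working locally, we may thus assume
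that $T$ is affine and that $a_0=ea$ for some $a\colon T'\to U$, where $U$
belongs to one of our m-charts. By \eqref{eq:unique}, there is
$b\colon T\to V_P$ with $bi=ga$ and $e'b=b_0$. By
Proposition~\ref{prop:compare} and (S), the problem $(a_0,b_0)=(ea,e'b)$ has
exactly one (resp.\ at least one) solution.

\eqref{B2}$\Rightarrow$\eqref{B3}. Strict thickenings and the $\rho_p$ are
exact, and every strict \'etale cover of $\pt_k$ has a section.

\eqref{B3}$\Rightarrow$\eqref{B4}. This is Proposition~\ref{prop:roots}.

\eqref{B4}$\Rightarrow$\eqref{B1}. Given $x$, $V$ and $Q$, take the m-chart of
Lemma~\ref{lem:exist}. We must show that $\underline{g}$ is \'etale (resp.\
smooth). It is locally of finite presentation because $e'$ and $e'g=fe$ are
\cite[02FV]{Stacks}.

Consider a lifting problem for $\underline{g}$ along a first-order thickening
of schemes, and give both test schemes the log structure pulled back from
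$V_P$. As $g$ is strict, we obtain a lifting problem $(a,b)$ for $g$ along a
strict thickening. Since $f$ is log \'etale (resp.\ log smooth), $(ea,e'b)$
has \'etale locally exactly one (resp.\ at least one) solution. By
Proposition~\ref{prop:compare}, so does the given problem of schemes, and (S)
finishes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof of \eqref{B1}$\Rightarrow$\eqref{B2} uses only one cover of
$X$ by m-charts. Hence the condition in Definition~\ref{def:m} may be checked
on a single such cover.
\item That implication holds verbatim for fine test objects $T'\to T$, while
the other three use only fs test objects. So Theorem~\ref{thm:B} is unchanged
if fine test objects are allowed, as they are in \cite{Kato}.
\end{enumerate}
\end{remark}

We end by checking that no prime can be left out of condition \eqref{B3}.

\begin{example}
Let $\ell$ be a prime, and let $f$ be the endomorphism of
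$\Spec(\bN\to\mathbb{Q}[\bN])$ induced by multiplication by $\ell$. It is log
\'etale \cite[Proposition 3.4]{Kato}. It is not m-smooth, since condition
\eqref{B4} fails at the origin. A lifting problem for $f$ along $\rho_p$ is a
pair of elements $(u,n)$ and $(u',n')$ of $k^\times\oplus\bN$, where $k$ has
characteristic zero, such that $(u^\ell,\ell n)=(u',pn')$. For every
$p\neq\ell$, it has the solution $(u,n/p)$.
\end{example}

\end{document}
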